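\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\tAdS}{\widetilde{\mathrm{AdS}}}
\newcommand{\hEin}{\widehat{\mathrm{Ein}}_n}
\newcommand{\s}[2]{\langle #1 \mid #2 \rangle}

\begin{document}

\title[Causal actions on invisible domains]{Causal actions on invisible domains:\\
a short proof of Barbot's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free discrete group of isometries of anti-de Sitter
space preserving a nonelementary closed achronal subset $\Lambda$ of the conformal
boundary. Barbot proved, in dimension $3$, that $\Gamma$ acts freely and properly
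discontinuously on the invisible domain $E(\Lambda)$, and that the quotient is
strongly causal. We give a short proof, valid in every dimension, which uses only
limits of normalized matrices and the vanishing of a derivative at a maximum.
As a complement, we recover maximal global hyperbolicity and Cauchy completeness
of the quotient when $\Lambda$ is a sphere of codimension one in the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group of isometries of hyperbolic space always acts properly.
In anti-de Sitter space $\AdS$ this is no longer true, and even a proper action
may create closed causal curves in the quotient. To obtain a reasonable spacetime
one has to restrict the action to a suitable invariant domain.

\subsection{Proper and causal actions}
Let $\Lambda$ be a closed achronal subset of the conformal boundary $\hEin$ of
the universal covering $\tAdS$, which has dimension $n+1\geq 3$. The points
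causally related to no point of $\Lambda$ form the \emph{invisible domains}
$E(\Lambda)\subset\tAdS$ and $\Omega(\Lambda)\subset\hEin$. The set $\Lambda$ is
\emph{nonelementary} if it does not lie in the future or past lightcone of a
point. Precise definitions are given in \S~\ref{sec.general}.

\begin{thm}\label{thm.main}
Let $\Lambda\subset\hEin$ be closed, achronal and nonelementary. Let $\Gamma$ be
a discrete group of isometries of $\tAdS$ preserving $\Lambda$ and the time
orientation.
\begin{enumerate}
\item The action of $\Gamma$ on $E(\Lambda)\cup\Omega(\Lambda)$ is properly
discontinuous.
\item Every $x\in E(\Lambda)$ has a neighborhood $W$ such that, whenever
$\gamma\in\Gamma$ does not fix $x$, no point of $W$ is causally related to a
point of $\gamma W$.
\item If $\Gamma$ is torsion-free, its action on $E(\Lambda)\cup\Omega(\Lambda)$
is free, and the spacetime $M_\Lambda(\Gamma)=\Gamma\backslash E(\Lambda)$ is
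strongly causal.
\end{enumerate}
\end{thm}

For $n=2$ this contains the main theorem of Barbot's paper
\cite[Theorems 1.1 and 10.1]{ba1}, together with the extension to groups with
torsion indicated there. The group may equally well be given in
$\mathrm{SO}_0(2,n)$ (Remark~\ref{rk.lift}).

\subsection{Earlier proofs}
In \cite{ba1}, properness comes from the Hilbert metric, with a separate argument
when $\Lambda$ lies in a round circle. Strong causality is the harder part.
The domain $E(\Lambda)$ is decomposed into two globally hyperbolic cores and a
family of ends. The cores are handled by the cosmological time. The ends require
an analysis of their stabilizers, and the study of cyclic groups in \cite{ba2}.

The higher dimensional statement appears in the survey \cite[\S~4.4]{ba3}.
For the globally hyperbolic case see \cite{mess,abbz,bm}. When $\Gamma$ is Anosov
with negative limit set $\Lambda$, Sma\"i \cite{smai} embeds $M_\Lambda(\Gamma)$
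in a globally hyperbolic conformally flat spacetime, across its conformal
boundary, and strong causality follows. This route is not available in general,
since $\Gamma\backslash\Omega(\Lambda)$ may contain closed lightlike curves
(Remark~\ref{rk.example}).

\subsection{Singular limits}
We consider limits $A$ of matrices $\gamma_k/\|\gamma_k\|$, with
$\gamma_k\in\Gamma$ tending to infinity. These \emph{singular limits} are a
classical tool; for their use in Lorentzian geometry see \cite{frances} and
\cite[\S~7]{primer}. They give properness in a few lines. Strong causality
takes two steps.
\begin{itemize}
\item If $\gamma x$ were in the strict future of $x$, the powers of $\gamma$
would squeeze an open set to a point. This produces a singular limit of rank one,
which is easily ruled out. Hence $\s{\gamma y}{y}\leq-1$ on all of $E(\Lambda)$.
\item Consequently the quadratic form $\s{Ay}{y}$ is nonpositive on
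$E(\Lambda)$. If strong causality failed at $x$, such a form would reach its
maximum there, so that $Ax+A^*x=0$. But $Ax$ and $A^*x$ lie on the same side of a
hyperplane, one of them strictly.
\end{itemize}
The contribution of this paper is this two-step argument (\S~\ref{sec.causal}).
It needs no decomposition of $E(\Lambda)$, no classification of isometries, and
no theorem on global hyperbolicity. The translation of causality into signs of
scalar products is standard (see \cite[\S~5]{ba1}); we prove the little that we use.

\subsection{Globally hyperbolic spacetimes}
For $n=2$, the following is a second result of \cite[\S~11]{ba1}, also obtained
by Benedetti and Bonsante \cite{bb}. It plays no role in the proof of
Theorem~\ref{thm.main}.

\begin{thm}\label{thm.gh}
In Theorem~\ref{thm.main}, assume that $\Gamma$ is torsion-free and that
$\Lambda$ is a topological $(n-1)$-sphere. Then $M_\Lambda(\Gamma)$ is maximal
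globally hyperbolic, and has a $C^1$ spacelike Cauchy hypersurface whose induced
metric is complete.
\end{thm}

We include a proof in \S~\ref{sec.gh}. The hypersurface is the usual level set of
the cosmological time \cite{ba1,bb,abbz}. The Gauss map to
$\mathbb H^2\times\mathbb H^2$ of \cite{ba1} is replaced by a gradient bound for
horofunctions, of a kind known for maximal surfaces \cite{lt}. Smooth complete
invariant hypersurfaces are provided by the much deeper work \cite{sst}.

\section{General notions}\label{sec.general}

\subsection{Anti-de Sitter space and its boundary}
Equip $V=\R^{n+2}$ with the quadratic form $Q=-u^2-v^2+x_1^2+\dots+x_n^2$ and its
scalar product $\s{\cdot}{\cdot}$. Then $\AdS=\{Q=-1\}$. Let $\D$ be the
hemisphere $\{a_0>0\}$ in the unit sphere of $\R^{n+1}$, and $d$ the spherical
distance. On $X=\overline\D\times\R$ define
\[ \nu(a,\theta)=(\cos\theta,\sin\theta,a_1,\dots,a_n)\in V. \]
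For $p=(a,\theta)$ and $q=(b,\eta)$ we have
\begin{equation}\label{eq.cos}
\s{\nu(p)}{\nu(q)}+a_0b_0=\cos d(a,b)-\cos(\theta-\eta).
\end{equation}
The map $\nu/a_0$ is the universal covering of $\AdS$ by $\tAdS=\D\times\R$,
whose metric is $a_0^{-2}(ds^2-d\theta^2)$. The conformal boundary is
$\hEin=\partial\D\times\R$. \emph{In linear expressions, a point of $\tAdS$ stands
for its image in $\AdS$.}

Let $G$ be the group of isometries of $\tAdS$ preserving the time orientation.
It acts conformally on $X$. Each $\gamma\in G$ induces a matrix in
$\mathrm O(2,n)$, denoted by the same letter, and $\gamma\nu(p)$ is a positive
multiple of $\nu(\gamma p)$. The morphism $G\to\mathrm O(2,n)$ is a covering of an
open subgroup, and its kernel is generated by $T(a,\theta)=(a,\theta+2\pi)$.

\subsection{Causality relation}
Since $X$ is conformally a product, a future oriented causal (resp.\ timelike)
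curve goes from $p=(a,\theta)$ to $q=(b,\eta)$ exactly when
\[ d(a,b)\leq\eta-\theta \qquad (\text{resp. } d(a,b)<\eta-\theta). \]
We then write $p\leq q$ (resp.\ $p\ll q$), and call the two points, in either
order, \emph{causally} (resp.\ \emph{strictly}) \emph{related}. Both relations are
transitive and $G$-invariant. The \emph{future lightcone} of $p$ is
$\{q : p\leq q,\ p\not\ll q\}$, and the past lightcone is defined symmetrically.

An open subset of a spacetime is \emph{causally convex} if it contains every
causal curve joining two of its points. A spacetime is \emph{strongly causal} if
every point has arbitrarily small causally convex neighborhoods. This is
equivalent to the definition by the Alexandrov topology
\cite[Proposition 3.11]{beem}.

\subsection{Invisible domains}
Let $\Lambda\subset\hEin$ be nonempty, closed and \emph{achronal}: no two of its
points are strictly related. It is compact. The points of $X$ causally related to
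no point of $\Lambda$ form an open set, on which $\theta$ is bounded. Its
intersections with $\tAdS$ and $\hEin$ are $E=E(\Lambda)$ and
$\Omega=\Omega(\Lambda)$. We introduce a closed cone and an open cone in $V$:
\[ L=\R_{\geq0}\,\nu(\Lambda),\qquad
U=\{x\in V : \s{x}{\lambda}<0 \text{ for all } \lambda\in L\setminus\{0\}\}. \]

\begin{lem}\label{lem.signs}
\begin{enumerate}
\item $\s{\lambda}{\mu}\leq0$ for all $\lambda,\mu\in L$, and
$\nu(E\cup\Omega)\subset U$.
\item Let $x\in E$, and let $y\in\tAdS$ lie in the closure of $E$. Then $x$, $y$
are causally related if and only if $\s{x}{y}\geq-1$, and strictly related if and
only if $\s{x}{y}>-1$.
\item $E$ projects injectively onto an open subset of $\AdS$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate from \eqref{eq.cos}, as $b_0=0$ on $\Lambda$.
Write $x=(a,\theta)$, $y=(b,\eta)$. Comparing both with one point of $\Lambda$,
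with first coordinate $c$, gives
\[ |\theta-\eta|<d(a,c)+d(c,b)\leq 2\pi-d(a,b). \]
This proves (3). It also shows that the right side of \eqref{eq.cos}, which equals
$a_0b_0(\s{x}{y}+1)$, has the sign of $|\theta-\eta|-d(a,b)$. This proves (2).
\end{proof}

\subsection{The nonelementary case}

\begin{defin}[{\cite[\S~8.7]{ba1}}]
$\Lambda$ is \emph{elementary} if it lies in the future lightcone or in the past
lightcone of a point of $\hEin$.
\end{defin}

The pure lightlike sets of \cite{ba1} are elementary, so the genericity assumed
there is automatic for us. We use the hypothesis only in the following form.

\begin{lem}\label{lem.ne}
If $\Lambda$ is nonelementary, no nonzero isotropic vector is orthogonal to $L$.
\end{lem}

\begin{proof}
Suppose $\nu(p)\perp L$, with $p=(b,\eta)\in\hEin$. By \eqref{eq.cos}, the
lightlike geodesics of $\hEin$ through $p$ cover $\Lambda$. Each of them contains
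all the points $p_j=((-1)^jb,\eta+j\pi)$. If $\theta(\Lambda)$ lies in one interval
$[\eta+j\pi,\eta+(j+1)\pi]$, then $\Lambda$ is in the future lightcone of $p_j$.
Otherwise $\Lambda$ has points both earlier and later than some $p_j$. The geodesic
through an earlier point and the geodesic through a later one must coincide,
because the ends of a causal curve with a corner are strictly related. So
$\Lambda$ lies on a single lightlike geodesic. Being achronal, it is then in the
future lightcone of its earliest point.
\end{proof}

\begin{rem}\label{rk.lift}
For nonelementary $\Lambda$, a discrete subgroup of $\mathrm{SO}_0(2,n)$
preserving $L$ lifts isomorphically to a discrete subgroup of $G$ preserving
$\Lambda$. Indeed, each element has a lift $\gamma$ such that $\gamma\Lambda$ and
$\Lambda$ share a point $q=(b,\eta)$. Both sets have the same image under $\nu$,
and lie in $\{|\theta-\eta|\leq d(a,b)\}$. There $\nu$ is injective except over
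$-\nu(q)$. This vector is not in $L$, for it would be orthogonal to $L$ by
Lemma~\ref{lem.signs}(1). Hence $\gamma\Lambda=\Lambda$. The lift is unique since
$\Lambda$ is compact.
\end{rem}

\section{Proper actions}\label{sec.proper}

From now on $\Lambda$ and $\Gamma$ are as in Theorem~\ref{thm.main}. Let
$\|\cdot\|$ be the Euclidean norm on matrices, and $A^*$ the adjoint of $A$ for
$\s{\cdot}{\cdot}$. Thus $\|A^*\|=\|A\|$, and $\gamma^*=\gamma^{-1}$ for
$\gamma\in\Gamma$.

If $\gamma_k\in\Gamma$ are pairwise distinct, then $\|\gamma_k\|\to\infty$.
Otherwise a subsequence could be written $T^{m_k}\gamma'_k$ with $\gamma'_k$
convergent in $G$. The $m_k$ would be bounded since $\Lambda$ is compact, and
$\Gamma$ would not be discrete.

\begin{defin}
A \emph{singular limit} is a limit $A=\lim\gamma_k/\|\gamma_k\|$, where the
$\gamma_k\in\Gamma$ are pairwise distinct.
\end{defin}

Every sequence of distinct elements has a subsequence with a singular limit $A$.
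Clearly $A\neq0$, and $A^*$ is the singular limit of the inverses.

\begin{lem}\label{lem.limit}
Let $A$ be a singular limit.
\begin{enumerate}
\item The image of $A$ is totally isotropic.
\item $AL\subset L$ and $AL\neq\{0\}$.
\item If $x\in U$, then $\s{Ax}{\lambda}\leq0$ for every $\lambda\in L$, with
strict inequality for at least one $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), divide $\s{\gamma_kv}{\gamma_kw}=\s{v}{w}$ by $\|\gamma_k\|^2$.
The cone $L$ is closed and invariant, so $AL\subset L$. If $AL=\{0\}$, the image
of $A^*$ is orthogonal to $L$, which contradicts (1) and Lemma~\ref{lem.ne}.
Finally, (3) follows from $\s{Ax}{\lambda}=\s{x}{A^*\lambda}$ and from (2)
applied to $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
If the action is not properly discontinuous, there are distinct $\gamma_k$, with a
singular limit $A$, and points $p_k\to p$ such that $\gamma_kp_k\to q$, where
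$p,q\in E\cup\Omega$. The vector $A\nu(p)$ is nonzero by
Lemma~\ref{lem.limit}(3). It is therefore a positive multiple of $\nu(q)$, and
belongs to $U$. But by Lemma~\ref{lem.limit}(1) and (2) it is orthogonal to
$AL$, which contains a nonzero element of $L$. This is a contradiction.
\end{proof}

\section{Causal actions}\label{sec.causal}

\subsection{Orbits are achronal}

\begin{prop}\label{pro.achronal}
For all $\gamma\in\Gamma$ and $x\in E$ we have $\s{\gamma x}{x}\leq-1$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem.signs}(2), replacing $\gamma$ by its inverse if
necessary, $x\ll\gamma x$. Hence $x\ll\gamma x\ll\gamma^2x\ll\cdots$. The powers
$\gamma^k$, $k\geq1$, are thus distinct. Let $A$ be a singular limit of a
subsequence. Since $\s{\gamma^kx}{x}>-1$, we get
\begin{equation}\label{eq.pos}
\s{Ax}{x}\geq0.
\end{equation}

Write $\gamma^kx=(a^k,\theta^k)$. The $\theta^k$ are increasing and bounded, and
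$d(a^k,a^l)\leq|\theta^k-\theta^l|$. So $\gamma^kx$ converges to a point $p$ of
$X$. For $y$ in the nonempty open set $\{y\in E : x\ll y\ll\gamma x\}$, the point
$\gamma^ky$ is squeezed between $\gamma^kx$ and $\gamma^{k+1}x$. It also converges
to $p$, and so $Ay\in\R\,\nu(p)$. These $y$ span $V$, hence $A$ has rank one.

By Lemma~\ref{lem.limit}(2), the image of $A$ is spanned by some $\mu\in L$.
Write $Ax=c\mu$. By Lemma~\ref{lem.limit}(3) there is $\lambda\in L$ with
$c\s{\mu}{\lambda}<0$, and since $\s{\mu}{\lambda}\leq0$ this forces $c>0$. As
$x\in U$, we obtain $\s{Ax}{x}=c\s{\mu}{x}<0$, contradicting \eqref{eq.pos}.
\end{proof}

\subsection{From achronality to strong causality}

\begin{lem}\label{lem.max}
Let $B$ be an endomorphism of $V$ with $\s{By}{y}\leq0$ for all $y\in E$.
If $\s{Bx}{x}\geq0$ for some $x\in E$, then $Bx+B^*x=0$.
\end{lem}

\begin{proof}
The quadratic form $y\mapsto\s{By}{y}$ is nonpositive on the cone over $E$, which
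is open in $V$. So it has a local maximum at $x$, and its differential
$\s{Bx+B^*x}{\cdot}$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Suppose the statement fails at $x$. By Lemma~\ref{lem.signs}(2), there are
sequences $x_k\to x$ and $y_k\to x$ in $E$, and elements $\gamma_k$ not fixing $x$,
such that
\[ \s{\gamma_kx_k}{y_k}\geq-1. \]
After extraction we are in one of two cases.

\emph{The $\gamma_k$ are distinct, with a singular limit $A$.} Then
$\s{Ax}{x}\geq0$, while $\s{Ay}{y}\leq0$ on $E$ by
Proposition~\ref{pro.achronal}. Lemma~\ref{lem.max} gives $Ax+A^*x=0$. But
Lemma~\ref{lem.limit}(3), applied to $A$ and to $A^*$, provides $\lambda\in L$
with $\s{Ax+A^*x}{\lambda}<0$. This is a contradiction.

\emph{The $\gamma_k$ are all equal to some $\gamma$.} Then
$\s{\gamma x}{x}\geq-1$. By Proposition~\ref{pro.achronal}, Lemma~\ref{lem.max}
applies to $B=\gamma-\mathrm{id}$, and gives $\gamma x+\gamma^{-1}x=2x$. So
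$\gamma$ fixes the vector $w=\gamma x-x$, and $\gamma^kx=x+kw$ for all $k\in\Z$.
All these points lie in $\AdS\cap U$, hence $w$ is isotropic and orthogonal to
$L$. By Lemma~\ref{lem.ne}, $w=0$. Thus $\gamma$ fixes $x$
(Lemma~\ref{lem.signs}(3)), again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(3)]
Stabilizers are finite by (1), hence trivial. Let $x=(a,\theta)\in E$. For small
$\varepsilon>0$, the set
\[ W_\varepsilon=\{y : (a,\theta-\varepsilon)\ll y\ll(a,\theta+\varepsilon)\} \]
is contained in $E$ and in the neighborhood given by (2). It is causally convex in
$\tAdS$. A causal curve of $M_\Lambda(\Gamma)$ with both ends in the projection of
$W_\varepsilon$ lifts to a causal curve from $W_\varepsilon$ to some
$\gamma W_\varepsilon$. By (2), $\gamma$ is trivial, so the lift stays in
$W_\varepsilon$. The projections of the $W_\varepsilon$ are therefore arbitrarily
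small causally convex neighborhoods of the image of $x$.
\end{proof}

The proof of Theorem~\ref{thm.main} is complete.

\begin{rem}\label{rk.example}
Singular limits of rank two do occur, and (2) does not extend to $\Omega$. Take
$n=2$ and a basis in which $Q=-2(x_1x_3+x_2x_4)$. Let $\Lambda$ lift the broken
lightlike line with successive vertices $e_1$, $e_2$, $e_3$, $e_3+e_4$. It is
achronal, nonelementary, and invariant under
$\gamma=\mathrm{diag}(\frac12,\frac12,2,2)$. The positive powers of $\gamma$ have
a singular limit of rank two. The point $(2,-1,1,2)$ is joined to its image by a
segment of isotropic vectors of $U$, which gives a closed lightlike curve in
$\langle\gamma\rangle\backslash\Omega$.
\end{rem}

\section{Cauchy complete globally hyperbolic spacetimes}\label{sec.gh}

We prove Theorem~\ref{thm.gh}. A \emph{Cauchy hypersurface} meets every
inextendible causal curve exactly once. We use Geroch's theorem \cite{geroch}: a
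spacetime with a Cauchy hypersurface $\Sigma$ is globally hyperbolic, and is
homeomorphic to $\Sigma\times\R$, with $\Sigma$ as one slice. It is \emph{maximal}
if every isometric embedding into a spacetime of the same dimension and constant
curvature, sending Cauchy hypersurfaces to Cauchy hypersurfaces, is onto.

\subsection{The domain}
Here $\Lambda$ is the graph of a $1$-Lipschitz function $f:\partial\D\to\R$, and
$E=\{f_-<\theta<f_+\}$, where
\[ f_-(a)=\max_c\,\bigl(f(c)-d(a,c)\bigr),\qquad
   f_+(a)=\min_c\,\bigl(f(c)+d(a,c)\bigr). \]
On $\partial\D$ both functions equal $f$. On $\D$ we have $f_-<f_+$. Indeed,
otherwise $f(c)-f(c')\geq d(c,a)+d(a,c')$ for some $c,c'$. This forces $c'=-c$ and
$f(c)-f(c')=\pi$, so that $L$ contains two opposite nonzero vectors, contrary to
Lemmas~\ref{lem.signs}(1) and~\ref{lem.ne}. Hence $E$ is contractible. Its closure
in $X$ is $K\cup\Lambda$, where $K=\{f_-\leq\theta\leq f_+\}\cap\tAdS$.

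The projection identifies $K$ with
$\{y\in\AdS : \s{y}{\lambda}\leq0 \text{ for all }\lambda\in L\}$, and $E$ with
$\AdS\cap U$. It is injective on $K$ because $f_+-f_-<2\pi$. If $(a,\theta)$
lifts such a $y$, then $\cos d(a,c)\leq\cos(\theta-f(c))$ for all $c$, so
$\theta-f(c)$ is never an odd multiple of $\pi$. As $\partial\D$ is connected, we
can choose the lift with $|\theta-f(c)|<\pi$ for all $c$. It then lies in $K$, and
in $E$ if $y\in U$.

In particular, $K$ is stable under normalized positive combinations on which
$Q<0$. For $r\in K$, $\lambda\in L$ and $t\geq0$, it contains
\begin{equation}\label{eq.rt}
r_t=\frac{r+t\lambda}{\sqrt{1-2t\s{r}{\lambda}}}.
\end{equation}

\subsection{The Cauchy hypersurface}
For $x\in E$ the set $\{r\in K : r\leq x\}$ is compact, since it cannot accumulate
on $\Lambda$. Define the $\Gamma$-invariant function
\[ \Phi(x)=\max\{\s{x}{r} : r\in K,\ r\leq x\}>-1. \]
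Maximizers satisfy $r\ll x$, so they remain competitors at points near $x$. By
compactness it follows that $\Phi$ is continuous, and that limits of maximizers
are maximizers.

Suppose $\Phi(x)=-\cos\tau$ with $0<\tau<\pi/2$. The geodesic segment from $x$ to
a maximizer lies in $K$, so the maximizer is $r=\cos\tau\,x-\sin\tau\,\xi$, with
$\xi$ a future oriented unit timelike vector at $x$. It is unique: by the reverse
triangle inequality, the normalized midpoint of two maximizers would give a larger
$\tau$. So $r=r(x)$ is continuous on $\{\Phi<0\}$. For $y$ near $x$,
\[ \s{y-x}{r(x)}\leq\Phi(y)-\Phi(x)\leq\s{y-x}{r(y)}. \]
Hence $\Phi$ is $C^1$ on $\{\Phi<0\}$, with differential
$-\sin\tau\,\s{\xi}{\cdot}$, and increases strictly there along future oriented
causal curves. Thus
\[ S=\{\Phi=-1/\sqrt2\} \]
is a closed, $\Gamma$-invariant, $C^1$ spacelike hypersurface of $E$, with unit
normal $\xi$.

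\begin{lem}\label{lem.cauchy}
$S$ is a Cauchy hypersurface of $E$.
\end{lem}

\begin{proof}
An inextendible causal curve of $E$ has a past endpoint $x^-$ and a future
endpoint $x^+$ in $X$. They are causally related to points of $E$, so they are not
in $\Lambda$, and lie in $K\setminus E$. Each is causally related to a point of
$\Lambda$; necessarily $x^-\leq p^-$ and $p^+\leq x^+$, with $p^\pm\in\Lambda$.

As $x\to x^-$ along the curve, any limit $r\in K$ of maximizers satisfies
$r\leq x^-$. We cannot have $r\ll x^-$, which would give $r\ll p^-$. So
$\s{x^-}{r}=-1$ by \eqref{eq.cos}, and $\Phi\to-1$.

At the other end, $\lambda=\nu(p^+)$ is orthogonal to $x^+$. Choose $r\in E$ with
$r\ll x^+$. The points $r_t$ of \eqref{eq.rt} lie in $E$, and $\s{x^+}{r_t}$ stays
greater than $-1$ and tends to $0$. By Lemma~\ref{lem.signs}(2) and continuity,
$r_t\ll x^+$ for all $t$. So $\liminf\Phi\geq0$ at $x^+$. Since $\Phi$ increases
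strictly wherever it is negative, the curve meets $S$ exactly once.
\end{proof}

\subsection{Completeness and maximality}

\begin{lem}\label{lem.complete}
The metric induced on $S$ is complete.
\end{lem}

\begin{proof}
Let $x\in S$ and $\lambda\in L\setminus\{0\}$. The maximizer $r=(x-\xi)/\sqrt2$
lies in $K$, so $\s{x-\xi}{\lambda}\leq0$. By maximality, the derivative of
$\s{x}{r_t}$ at $t=0$ is nonpositive, which reads $\s{x+\xi}{\lambda}\leq0$.
Therefore $|\s{\xi}{\lambda}|\leq|\s{x}{\lambda}|$. As $\lambda$ is isotropic, its
component tangent to $S$ has squared norm
\[ \s{x}{\lambda}^2+\s{\xi}{\lambda}^2\leq2\s{x}{\lambda}^2. \]
So $\log|\s{x}{\lambda}|$ is $\sqrt2$-Lipschitz on $S$. On a bounded subset of $S$
we thus have $C^{-1}\leq|\s{x}{\lambda}|\leq C$ for some $C$ and all
$\lambda\in\nu(\Lambda)$. The lower bound forbids accumulation on $K\setminus E$.
The upper bound forbids accumulation at a point $p\in\Lambda$, since $\nu(p)$
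would be orthogonal to $L$. Hence bounded subsets of $S$ are relatively compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gh}]
Inextendible causal curves of $M=M_\Lambda(\Gamma)$ lift to inextendible causal
curves of $E$. By Lemmas~\ref{lem.cauchy} and~\ref{lem.complete},
$\Sigma=\Gamma\backslash S$ is a complete Cauchy hypersurface of $M$, which is
therefore globally hyperbolic.

Let $M\subset M'$ be an extension of constant curvature in which $\Sigma$ is
still a Cauchy hypersurface. The inclusion is a homotopy equivalence, so the
preimage of $M$ in the universal covering $\widetilde M'$ is $E$. The inclusion
$E\subset\tAdS$ extends to a developing map $\mathcal D:\widetilde M'\to\tAdS$.
If $M'\neq M$, let $z$ be a boundary point of $E$ in $\widetilde M'$. Then
$\mathcal D(z)\in K\setminus E$ lies on a lightlike geodesic with an endpoint in
$\Lambda$, and this geodesic misses $E$. The inextendible lightlike geodesic
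through $z$ which develops into it also misses $E$. Its projection in $M'$ misses
$\Sigma$, a contradiction.
\end{proof}

\end{document}
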